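# The storage–download tradeoff in private information retrieval: exact for linear schemes, within a factor of two for all schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A database of $k$ records of length $R$ is encoded across non-colluding servers, with total storage $S$. A user privately retrieves one record by downloading $D$ symbols. We prove that every linear scheme satisfies
$$\frac{(k-1)R}{S}+\frac RD\le 1,$$
with no assumption on the structure of the storage code or on the number of servers. We construct schemes approaching every point of this curve with $S\ge kR$. For each fixed number $n\ge5$ of servers, we do so on an interval containing $1+\frac1{n-3}\le D/R\le\min(k,n-2)$. We also prove that nonlinear schemes save at most half of this storage. In particular, download $R+1$ requires storage $\Theta(kR^2)$. This answers two questions of Blackburn, Etzion and Paterson.

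## 1. Introduction

### 1.1 The model

We use the model of Blackburn, Etzion and Paterson [1], over any finite field $F$. Their case is $F=\mathbb F_2$. The database $X=(X_1,\dots,X_k)$ consists of $k\ge2$ records in $F^R$. Server $r\in[n]$ stores a string $Y_r$ that is a function of $X$. The *total storage* $S$ is the sum of the lengths of these strings.

To retrieve $X_\ell$, the user draws queries $Q^\ell=(Q^\ell_1,\dots,Q^\ell_n)$ from a finite set, independently of $X$. Server $r$ returns a string $A_r^\ell$ determined by $(Q_r^\ell,Y_r)$, whose length depends only on $Q_r^\ell$. We require:

- **Privacy:** for each $r$, the distribution of $Q_r^\ell$ does not depend on $\ell$.
- **Correctness:** $X_\ell$ is determined by $Q^\ell$ and $A^\ell=(A_1^\ell,\dots,A_n^\ell)$.

The *download* $D$ is the expected total length of the answers. Our lower bounds hold for this expectation, and our upper bounds hold in the worst case.

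A scheme is *linear* if each $Y_r$ is a linear function of $X$ and, for each fixed query, the answer is a linear function of $Y_r$. Different records may be mixed in storage.

Put $s=S/R$ and $d=D/R$. Always $s\ge k$, and downloading everything gives $(s,d)=(k,k)$. So the range of interest is $1<d\le k$.

### 1.2 Previous results

Blackburn, Etzion and Paterson [1] prove $D\ge\frac n{n-1}R$ for the worst-case download when $k$ is large. They attain this with storage $nkR$. In particular, they attain the minimum worst-case download $R+1$ of Shah, Rashmi and Ramchandran [2] with storage $kR(R+1)$. Their lower bounds do not involve storage. They ask whether storage linear in $R$ is compatible with download $R+1$ (Question 2), or with download $(1+o(1))R$ (Question 4, reading their $o(R)$ as $o(1)$). They note that a result on the first question was claimed in [2], but that they know of no proof.

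Without a storage constraint, the optimum is $d=1+n^{-1}+\dots+n^{1-k}$ (Sun and Jafar [3]). With a storage constraint, the best results known to me are the following.

**Restricted storage codes.**

- Chan, Ho and Yamamoto [4] found the tradeoff within a particular class of linear schemes.
- For separately MDS-coded records [5] and for uncoded storage [6], the optimal points have the form $(s,d)=(k\omega,\ 1+\omega^{-1}+\dots+\omega^{1-k})$.
- Sun and Tian [7] improved on these by encoding records jointly. They obtained $(n,\frac n{n-1})$ for $k=2$, and $(k+1,\frac{k+1}2)$ for every $k$.
- Xu, Shi, Lan and Fang [8] proved $(k-1)/s+1/d\le1$ for systematic MDS array codes in which each record occupies its own group of systematic servers. They attain this bound when $s\le k+1$. For $s>k+1$ their scheme has $d=ks/(s+k-1)$.

**Unrestricted storage codes.**

- Tian [9] proved bounds aimed at the two ends of the tradeoff: $s=k$ forces $d=k$, and attaining the Sun–Jafar download forces $s>n(k-1)$.
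- Guo, Zhou and Tian [10] gave further constructions and linear-programming bounds. They identify as open the problem of approximating the optimal storage when the download is small.
- For $n=k=2$, Tian, Sun and Chen [11] proved $s+6d\ge12$ for linear schemes. They also gave a nonlinear scheme with $(s,d)\approx(2.88,1.5)$.

### 1.3 New results

Define
$$\lambda_k(d)=\frac{(k-1)d}{d-1}.$$

**Theorem 1.** Every linear scheme satisfies $(k-1)/s+1/d\le1$. Equivalently, $d>1$ and $s\ge\lambda_k(d)$.

**Theorem 2.** Let $1<d\le k$, and suppose that one of the following holds:

- (a) $d=n/j$ for an integer $j$;
- (b) $n\ge5$ and $d^2-nd+n\le0$.

Then for every $F$ and every $\varepsilon>0$ there is a linear $n$-server scheme with $S\le(\lambda_k(d)+\varepsilon)R$ and worst-case download at most $(d+\varepsilon)R$.

For $n\ge5$, condition (b) holds whenever $1+\frac1{n-3}\le d\le n-2$. For comparison, no $n$-server scheme has $d<1+\frac1n$ [3].

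**Theorem 3.** Every scheme, linear or not, has $d>1$ and satisfies
$$s\ge\tfrac12\lambda_k(d)\qquad\text{and}\qquad s\ge\bigl(k-2\sqrt{kd}\,\bigr)\Bigl(1+\frac1{2(d-1)}\Bigr).$$

Let $s_{\rm lin}(d)$ and $s_{\rm all}(d)$ be the infima of $S/R$ over linear schemes and over all schemes with $D\le dR$, where $n$ and $R$ are arbitrary. Since (a) covers all rational $d$, Theorems 1–3 give
$$\boxed{\ \tfrac12\lambda_k(d)\le s_{\rm all}(d)\le s_{\rm lin}(d)=\lambda_k(d)\qquad(k\ge2,\ 1<d\le k).\ }$$

The constant $\frac12$ cannot be replaced by $1$, because $\lambda_2(3/2)=3$ exceeds the storage of the nonlinear scheme in [11]. The second bound in Theorem 3 shows that, for fixed $d$ and $k\to\infty$, even the redundancy $s-k$ is determined within a factor $2+o(1)$.

At the download of the main construction of [1], the optimum is attained exactly by an explicit scheme.

**Theorem 4.** For every $R\ge1$ there is a linear scheme with $R+1$ servers, each returning one symbol, with total storage $(k-1)R(R+1)$ if $|F|\ge3$, and $(k-1)R(R+1)+R$ if $F=\mathbb F_2$.

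Applied over $\mathbb F_{2^w}$ with $w\ge2$, this gives a binary $n$-server scheme for records of $R=w(n-1)$ bits. Its download is $\frac n{n-1}R$ and its storage is $n(k-1)R$. This improves the storage $nkR$ of [1] to the least value possible for a linear scheme.

Theorems 1, 3 and 4 immediately give the following.

**Corollary 5.** Questions 2 and 4 of [1] have negative answers. More precisely:

1. Every scheme has $D\ge R+(k-1)R^2/(2S)$.
2. Download at most $R+1$ requires $S\ge\frac12(k-1)R(R+1)$.
3. For linear schemes with download at most $R+1$, the minimum storage is exactly $(k-1)R(R+1)$ when $|F|\ge3$. Over $\mathbb F_2$ it exceeds this by at most $R$.

We also solve the linear case of the joint MDS problem of [7] whenever $k$ divides the dimension of the code. The storage is *$[n,K]$ MDS* if each server stores $kR/K$ symbols and any $K$ servers determine the database. We do not impose the systematic pattern of [8].

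**Corollary 6.** If $k\mid K$ and $n\ge K$, the supremum of $R/D$ over linear schemes with $[n,K]$ MDS storage is $1-(1-\frac1k)\frac Kn$.

## 2. The lower bound for linear schemes

The idea is to sort the stored information into layers, according to how heavily the answers draw on it. We then apply correctness modulo each initial segment of layers.

Let $E=E_1\oplus\dots\oplus E_k$ be the space of linear forms on the database, where $E_\ell$ consists of the forms in $X_\ell$. Let $V_r\subseteq E$ be the span of the forms stored at server $r$. Form the *external* direct sum $V=V_1\oplus\dots\oplus V_n$, and let $\pi:V\to E$ be the summation map.

When record $\ell$ is requested, the forms returned by server $r$ span a random subspace $B_r^\ell\subseteq V_r$. Put $B^\ell=\bigoplus_rB_r^\ell\subseteq V$. A database on which all answers vanish cannot be distinguished from the zero database, so its $\ell$th record is zero. Hence
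$$E_\ell\subseteq\pi(B^\ell).\tag{1}$$
In particular, $\pi$ is surjective.

For a subspace $W\subseteq V$, put $f_\ell(W)=\mathbb E\dim(B^\ell\cap W)$. Call $W$ *split* if $W=\bigoplus_r W_r$ with $W_r\subseteq V_r$. For split $W$ we have $f_\ell(W)=\sum_r\mathbb E\dim(B_r^\ell\cap W_r)$. By privacy this does not depend on $\ell$, and we write it as $f(W)$.

The next lemma constructs a filtration of Harder–Narasimhan type [12]. The important point is that one filtration works for every $\ell$.

**Lemma 7.** There are split subspaces $0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_m=V$ and numbers $p_1\ge\dots\ge p_m\ge0$ with the following property. For all $\ell$ and $i$, and every subspace $W\supseteq U_{i-1}$,
$$f_\ell(W)-f(U_{i-1})\le p_i(\dim W-\dim U_{i-1}),\tag{2}$$
with equality for $W=U_i$.

*Proof.* For any subspace $W$, define
$$\operatorname{gr}W=\bigoplus_r\operatorname{pr}_r\bigl(W\cap(V_1\oplus\dots\oplus V_r)\bigr),$$
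where $\operatorname{pr}_r$ is the projection onto $V_r$. This is a split subspace of the same dimension as $W$. The operation preserves inclusions and fixes split subspaces. Thus $\operatorname{gr}(B^\ell\cap W)\subseteq B^\ell\cap\operatorname{gr}W$, and so $f_\ell(W)\le f(\operatorname{gr}W)$.

Given $U_{i-1}\ne V$, choose a split $U_i\supsetneq U_{i-1}$ that maximises
$$p_i=\frac{f(U_i)-f(U_{i-1})}{\dim U_i-\dim U_{i-1}}.$$
If $W\supseteq U_{i-1}$, then $\operatorname{gr}W\supseteq U_{i-1}$, and (2) follows from maximality. Taking $W=U_{i+1}$ in (2) gives $p_{i+1}\le p_i$. ∎

**Proof of Theorem 1.** Put $v_i=\dim U_i-\dim U_{i-1}$. Then
$$S':=\sum_iv_i\le S,\qquad D':=\sum_ip_iv_i=f(V)\le D.$$
Define
$$x_{\ell,i}=\dim(\pi U_i+E_\ell)-\dim(\pi U_{i-1}+E_\ell),\qquad h_{\ell,j}=\dim(\pi U_j+E_\ell)-\dim\pi U_j.$$

*Step 1.* We claim that for $0\le j<m$,
$$h_{\ell,j}\le\sum_{i>j}p_i(v_i-x_{\ell,i}).\tag{3}$$

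For $i\ge j$, let $N_i$ be the kernel of the map $U_i\to E/(\pi U_j+E_\ell)$ induced by $\pi$. Then $N_j=U_j$. For $i>j$ we have $N_i\cap U_{i-1}=N_{i-1}$, and rank–nullity gives
$$\dim N_i-\dim N_{i-1}=v_i-x_{\ell,i}.$$

By (1), the map $B^\ell\cap N_m\to(\pi U_j+E_\ell)/\pi U_j$ is onto. It vanishes on $B^\ell\cap N_j$. Taking expectations,
$$h_{\ell,j}\le f_\ell(N_m)-f_\ell(N_j).$$

For $i>j$, put $W=N_i+U_{i-1}$. The natural map
$$(B^\ell\cap N_i)/(B^\ell\cap N_{i-1})\longrightarrow(B^\ell\cap W)/(B^\ell\cap U_{i-1})$$
is injective, and $\dim W-\dim U_{i-1}=\dim N_i-\dim N_{i-1}$. So (2) gives
$$f_\ell(N_i)-f_\ell(N_{i-1})\le p_i(v_i-x_{\ell,i}).$$
Summing over $i>j$ proves (3).

*Step 2.* The quotient $E/(\pi U_j+E_\ell)$ is spanned by the images of the $E_{\ell'}$ with $\ell'\ne\ell$. Therefore
$$\sum_{i>j}x_{\ell,i}=\dim E/(\pi U_j+E_\ell)\le\sum_{\ell'\ne\ell}h_{\ell',j}.$$
Put $\kappa=k-1$ and $x_i=\frac1k\sum_\ell x_{\ell,i}$, so that $\sum_ix_i=\kappa R$. Averaging over $\ell$ and using (3) gives
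$$\sum_{i>j}x_i\le\kappa\sum_{i>j}p_i(v_i-x_i).$$
In other words, the numbers $c_i=\kappa p_iv_i-(1+\kappa p_i)x_i$ satisfy $\sum_{i>j}c_i\ge0$ for every $j$.

*Step 3.* The weights $w_i=1/(1+\kappa p_i)$ are positive and nondecreasing. With $w_0=0$,
$$\sum_iw_ic_i=\sum_{j=0}^{m-1}(w_{j+1}-w_j)\sum_{i>j}c_i\ge0.$$
Divide by $\kappa$ and apply Jensen's inequality to the concave function $p/(1+\kappa p)$:
$$R\le\sum_iv_i\frac{p_i}{1+\kappa p_i}\le\frac{S'D'}{S'+\kappa D'}.$$
Hence $1/R\ge1/D'+\kappa/S'\ge1/D+\kappa/S$. ∎

## 3. Schemes matching the bound

### 3.1 A problem in linear algebra

Fix $n$, and work over the algebraic closure $\bar F$. Call $\sigma>1$ *admissible* if there are positive integers $\rho,\nu,b,\mu$ with $\sigma=\nu/\rho$, and matrices $L_r\in\bar F^{\rho\times\nu}$ and $G_r\in\bar F^{\mu\times b}$ for $r\in[n]$, such that
$$\Phi:\bar F^{\nu\times\mu}\to(\bar F^{\rho\times b})^n,\qquad Z\mapsto(L_rZG_r)_r$$
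is bijective. Comparing dimensions gives $\mu\nu=n\rho b$, so also $\sigma=nb/\mu$.

Bijectivity is a Zariski-open condition. We may therefore assume that the first $\rho$ columns of each $L_r$ are independent. After multiplying on the left, $L_r=(I_\rho\mid P_r)$, where $P_r$ is $\rho\times T$ and $T=\nu-\rho$. Splitting $Z$ into its first $\rho$ rows $J$ and its last $T$ rows $W$, we get
$$\Phi(J,W)=\bigl((J+P_rW)G_r\bigr)_r.\tag{4}$$

**Lemma 8.**

- (a) For integers $1\le m<n$, the number $n/m$ is admissible.
- (b) If $n\ge5$, every rational $\sigma$ with $\sigma^2-n\sigma+n<0$ is admissible.

Part (a) is essentially the retrieval schedule for MDS codes in [13]. Part (b) uses two standard tools from quiver representations: a dimension count in the style of Schofield [14], and reflections [15]. The same interval occurs in the study of sums of projections [16]. The proof below is self-contained.

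*Proof of (a).* Take $\rho=\mu=m$, $\nu=n$ and $b=1$. Choose column vectors $G_r$ of which any $m$ are independent. Let the $(i,t)$ entry of $P_r$ be $1$ if $r=i+t-1$, and $0$ otherwise.

Suppose $\Phi(J,W)=0$. Row $i$ of $P_r$ vanishes for $n-T=m$ values of $r$, so row $i$ of $J$ is zero. Thus $J=0$. Now row $t$ of $W$ is annihilated by $G_t,\dots,G_{t+m-1}$, so $W=0$. The dimensions agree, so $\Phi$ is bijective.

*Proof of (b).* **Step 1: every rational $\sigma\in[2,n/2]$ is admissible.** Choose $\rho=b$ so that $\nu=\sigma b$ and $\mu=nb/\sigma$ are integers. Then $\mu,\nu\ge2b$ and $\mu\nu=nb^2$.

We first check that, for $1\le z\le\min(\mu,\nu)$ and $0\le y\le b$,
$$n\bigl(zb-y(z-y)\bigr)\ge z(\mu+\nu-z).\tag{5}$$

- If $z\ge2b$, then $y(z-y)\le b(z-b)$. The left side is then at least $nb^2=\mu\nu$, and (5) follows from $(\mu-z)(\nu-z)\ge0$.
- If $z\le2b$, use $y(z-y)\le z^2/4$. It suffices to show $nb-(n/4-1)z\ge\mu+\nu$. The worst case is $z=2b$, where this is equivalent to $(\mu-2b)(\nu-2b)\ge0$.

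Let $\mathcal P$ be the affine space of all tuples $(L_r,G_r)_r$. Fix $z\ge1$ and $y_1,\dots,y_n$. Consider the variety of pairs $(Z,(L_r,G_r)_r)$ satisfying
$$\operatorname{rank}Z=z,\qquad\operatorname{rank}ZG_r=y_r,\qquad L_rZG_r=0\quad\text{for all }r.$$

The matrices $Z$ of rank $z$ form a variety of dimension $z(\mu+\nu-z)$. Given $Z$, the rank condition on $G_r$ has codimension $(z-y_r)(b-y_r)$. Given also $G_r$, the equation imposes $by_r$ independent linear conditions on $L_r$. These two codimensions add up to $zb-y_r(z-y_r)$. By (5), the variety has dimension at most $\dim\mathcal P$.

Every nonempty fibre over $\mathcal P$ has positive dimension, because $Z$ can be scaled. So the image lies in a proper closed subset of $\mathcal P$. There are finitely many choices of $(z,y_1,\dots,y_n)$. At any point outside all these closed subsets, $\Phi$ is injective and hence bijective.

**Step 2: if $\sigma<n$ is admissible, so is $n/\sigma$.** Transposing gives the bijection $Z^{\mathsf T}\mapsto(G_r^{\mathsf T}Z^{\mathsf T}L_r^{\mathsf T})_r$, whose ratio is $\mu/b=n/\sigma$.

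**Step 3: if $\sigma$ is admissible, so is $\sigma/(\sigma-1)$.** Use the form (4). Injectivity on the pairs $(J,0)$ shows that $(G_1\mid\dots\mid G_n)$ has rank $\mu$. Put $\mu'=nb-\mu>0$. Choose $\mu'\times b$ matrices $G'_r$ such that $(G_1'\mid\dots\mid G_n')$ has rank $\mu'$ and $\sum_rG_r'G_r^{\mathsf T}=0$. Consider
$$(J',W')\mapsto\bigl((J'+P_r^{\mathsf T}W')G_r'\bigr)_r,\qquad J'\in\bar F^{T\times\mu'},\quad W'\in\bar F^{\rho\times\mu'}.$$
Its domain and target have the same dimension $\nu\mu'=nTb$.

Suppose $(J',W')$ is in the kernel, and put $O_r=W'G_r'$. Then
$$\sum_rO_rG_r^{\mathsf T}=0,\qquad\sum_rP_r^{\mathsf T}O_rG_r^{\mathsf T}=-J'\sum_rG_r'G_r^{\mathsf T}=0.$$
These equations say that $(O_r)_r$ is in the kernel of the adjoint of $\Phi$. Hence all $O_r$ vanish, which gives $W'=0$ and then $J'=0$. The new map is therefore bijective, and its ratio is $\nu/T=\sigma/(\sigma-1)$.

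**Step 4.** Let $\sigma_-<\sigma_+$ be the roots of $x^2-nx+n$, and put $I=(\sigma_-,\sigma_+)\subset(1,n)$. Since $\sigma_-+\sigma_+=\sigma_-\sigma_+=n$, the involutions in Steps 2 and 3 both preserve $I$.

Their composite $\tau(x)=n-n/x$ is an increasing bijection of $I$. It satisfies $\tau(x)>x$ on $I$ and $\tau(2)=n/2$. As $2\in I$, we have $\tau^j(2)\to\sigma_\pm$ when $j\to\pm\infty$. So the intervals $\tau^j([2,n/2])$, $j\in\mathbb Z$, cover $I$. Both $\tau$ and $\tau^{-1}$ preserve rationality and admissibility, so Step 1 finishes the proof. ∎

### 3.2 From admissible numbers to schemes

**Lemma 9.** Let $\sigma\ge k/(k-1)$ be admissible, and let $\varepsilon>0$. There is a linear $n$-server scheme with $S=(k-1)\sigma R$ and worst-case download at most $(\frac\sigma{\sigma-1}+\varepsilon)R$.

*Proof.* Fix the $G_r$ in (4). The determinant of $\Phi$ is then a nonzero polynomial $\Theta(P_1,\dots,P_n)$ of degree at most $T\mu$. The hypothesis on $\sigma$ says that $\rho\le(k-1)T$.

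**Query spaces.** Let $M_{r,i}$, for $r\in[n]$ and $i\in[k]$, be invertible $T\times T$ matrices to be chosen below. Let $\mathcal Q_r$ be the space of tuples $(C_1,\dots,C_k)$ of $\rho\times T$ matrices with
$$\sum_iC_iM_{r,i}=0.$$
For each $\ell$, every tuple $C=(C_i)_{i\ne\ell}$ has a unique extension to an element of $\mathcal Q_r$. Its $\ell$th entry is
$$P_r^\ell(C)=-\sum_{i\ne\ell}C_iM_{r,i}M_{r,\ell}^{-1}.$$
Put $\Theta_\ell(C)=\Theta(P_1^\ell(C),\dots,P_n^\ell(C))$.

We claim that, for all $(M_{r,i})$ in a nonempty Zariski-open set, no $\Theta_\ell$ is the zero polynomial in $C$. Fix $\ell$. Choose $C$ whose blocks, placed side by side, have rank $\rho$. This is possible because $\rho\le(k-1)T$. If $M_{r,\ell}=I$ and the other $M_{r,i}$ range over all matrices, then $(P_r^\ell(C))_r$ takes every value. So $\Theta_\ell(C)$ is a nonzero rational function of the entries of the $M_{r,i}$. Intersecting the $k$ resulting open sets with the invertibility conditions proves the claim.

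Fix such matrices. Let $\mathbb F_q\supseteq F$ be a large finite field containing all entries of the $M_{r,i}$ and $G_r$. From now on, work over $\mathbb F_q$ and count $\mathbb F_q$-symbols. An $\mathbb F_q$-linear scheme is also $F$-linear, with the same ratios $s$ and $d$.

**Storage.** Records are matrices $X_i\in\mathbb F_q^{T\times\mu}$, so $R=T\mu$. Server $r$ stores
$$Y_{r,i}=(M_{r,i}^{-1}X_i-M_{r,k}^{-1}X_k)G_r,\qquad1\le i<k.$$
The total storage is $n(k-1)Tb=(k-1)\sigma R$. For any $(C_i)\in\mathcal Q_r$, the server can compute
$$\sum_{i<k}C_iM_{r,i}Y_{r,i}=\sum_{i=1}^kC_iX_iG_r.\tag{6}$$

**Retrieval.** To retrieve $X_\ell$, the user picks $C=(C_i)_{i\ne\ell}$ uniformly at random and sends server $r$ its extension in $\mathcal Q_r$. This query is uniform on $\mathcal Q_r$ for every $\ell$, so privacy holds.

Call a query $(C_1,\dots,C_k)$ *bad* if $\Theta_j((C_i)_{i\ne j})=0$ for some $j\in[k]$. This definition does not refer to the requested record. A server answers a bad query with its entire storage, and any other query with (6).

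**Correctness.** From either kind of answer, the user obtains the value (6). It equals $(J+P_r^\ell(C)X_\ell)G_r$, where $J=\sum_{i\ne\ell}C_iX_i$ is the same for all servers.

If $\Theta_\ell(C)\ne0$, the user inverts (4) and recovers $X_\ell$. If $\Theta_\ell(C)=0$, every server has received a bad query, so the user has all the stored data. The user then simulates a retrieval with some $C'$ for which $\Theta_\ell(C')\ne0$. Such a $C'$ exists once $q>R$.

**Download.** By the Schwartz–Zippel lemma, a uniform element of $\mathcal Q_r$ is bad with probability at most $kR/q$. The expected download is therefore at most
$$n\rho b+\frac{kR}qS=\Bigl(\frac\sigma{\sigma-1}+\frac{kS}q\Bigr)R.$$
Choose $q$ with $kS/q\le\varepsilon$.

To make this a worst-case bound, we use a version of the averaging technique of [1, §3.5]. Let $N=q^{(k-1)\rho T}$ be the number of tuples $C$. Run $N$ copies of the scheme on records $N$ times as long, and assign the tuples to the copies by a uniformly random bijection. Server $r$ sees a uniformly random ordering of $\mathcal Q_r$, whatever $\ell$ is. The total download is always $N$ times the expectation above. ∎

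**Proof of Theorem 2.** Put $\sigma=d/(d-1)$. Then $(k-1)\sigma=\lambda_k(d)$ and $\sigma/(\sigma-1)=d$, and $d\le k$ is equivalent to $\sigma\ge k/(k-1)$.

In case (a), $\sigma=n/(n-j)$, so Lemmas 8(a) and 9 apply. In case (b), first approximate $d$ by a rational number in $I$ that is at most $k$. This is possible because $\sigma_-<2\le k$. The corresponding $\sigma$ lies in $I$, so Lemmas 8(b) and 9 apply. ∎

**Proof of Corollary 6.** The upper bound is Theorem 1 with $s=nk/K$.

For the lower bound, write $K=kt$. Apply Lemma 9 to the matrices of Lemma 8(a), with $m=(k-1)t$. Each server stores $kR/K$ symbols, and $R/D$ approaches $1-m/n$, as required. It remains to ensure the MDS property.

Server $r$ stores zero exactly when there is a vector $y_r$ with $X_iG_r=M_{r,i}y_r$ for all $i$. So a set $\Gamma$ of $K$ servers determines the database provided that the linear map
$$\bigl(X,(y_r)_{r\in\Gamma}\bigr)\mapsto(X_iG_r-M_{r,i}y_r)_{i\in[k],\,r\in\Gamma}$$
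is injective. This is an open condition on the $M_{r,i}$.

To see that it can be satisfied, split $\Gamma$ into groups $\Gamma_1,\dots,\Gamma_k$ of size $t$. Take $M_{r,i}=I$ for $r\in\Gamma_i$, and $M_{r,i}=0$ otherwise. A kernel element has $X_iG_r=0$ for the $m$ servers in $\Gamma\setminus\Gamma_i$. Hence $X=0$, and then all $y_r=0$. We may therefore add these finitely many nonempty open conditions when choosing the $M_{r,i}$ in Lemma 9. ∎

## 4. An explicit scheme with download $R+1$

**Proof of Theorem 4.** Let $e_\ell$ be the $\ell$th unit vector of $F^k$, and let $\mathbf 1$ be the all-ones vector. We first define nonempty sets $\Omega,\Omega'\subseteq F^k$ and bijections $\varphi_\ell:\Omega\to\Omega'$ such that $\varphi_\ell(u)-u$ is always a nonzero multiple of $e_\ell$.

If $|F|\ge3$, choose a nonconstant vector $c$ with no zero entry, and put
$$\Omega=\{u:\mathbf 1\cdot u=0,\ c\cdot u\ne0\},\qquad\Omega'=\{u:c\cdot u=0,\ \mathbf 1\cdot u\ne0\}.$$
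Let $\varphi_\ell(u)=u-c_\ell^{-1}(c\cdot u)e_\ell$. Its inverse is $u\mapsto u-(\mathbf 1\cdot u)e_\ell$. Each of the two sets lies in a hyperplane.

If $F=\mathbb F_2$, let $\Omega$ and $\Omega'$ be the vectors of even and odd weight, and let $\varphi_\ell(u)=u+e_\ell$. Here $\Omega$ is a hyperplane.

For $j\in[R]$, let $x_j\in F^k$ list the $j$th symbols of the records. Number the servers $0,\dots,R$. Server $r$ stores:

- for each $j\in[R]\setminus\{r\}$, the $k-1$ symbols needed to evaluate $u\cdot x_j$ for all $u\in\Omega$;
- if $r\ge1$, the symbols needed to evaluate $u\cdot x_r$ for all $u\in\Omega'$. This takes $k-1$ symbols if $|F|\ge3$, and $k$ symbols otherwise.

The total storage is as claimed.

The user picks independent uniform $u_1,\dots,u_R\in\Omega$. Server $0$ receives this list. Server $r\ge1$ receives the same list with $u_r$ replaced by $\varphi_\ell(u_r)$. Each query is uniform on a set that does not depend on $\ell$, so privacy holds.

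A server receiving $(w_1,\dots,w_R)$ returns $\sum_jw_j\cdot x_j$. The answers of servers $r$ and $0$ differ by $(\varphi_\ell(u_r)-u_r)\cdot x_r$. This is a known nonzero multiple of the $r$th symbol of $X_\ell$. ∎

## 5. The lower bound for arbitrary schemes

The idea is to run the scheme many times on the same database. Repeated requests for one record reveal the other records only slowly. By privacy, however, each server must keep sending new information as if an unknown record were requested. All of that information has to come from its storage.

Let $X$ be uniform, and take entropies to base $|F|$. Let $Z$ be any finite random variable jointly distributed with $X$. Let $(Q^\ell,A^\ell)$ be a *fresh* retrieval, meaning that its queries are independent of $(X,Z)$. Write $Z^{+\ell}=(Z,Q^\ell,A^\ell)$, and define
$$u(Z)=H(X\mid Z),\qquad g(Z)=\sum_rH(Y_r\mid Z),$$
$$a(Z)=\sum_rH(A_r^\ell\mid Q_r^\ell,Z),\qquad\eta_\ell(Z)=H(A^\ell\mid Q^\ell,Z).$$

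By privacy, $a(Z)$ does not depend on $\ell$. None of these quantities increases when information is added to $Z$. We use three further facts:
$$u(Z)\le g(Z)\le S,\tag{7}$$
$$g(Z)\ge a(Z)+g(Z^{+\ell}),\tag{8}$$
$$u(Z)-u(Z^{+\ell})=\eta_\ell(Z)=H(X_\ell\mid Z)+\eta_\ell(Z,X_\ell)\le a(Z).\tag{9}$$

Fact (7) holds because the stored data determine $X$. For (8), sum the identity
$$H(Y_r\mid Z)=H(A_r^\ell\mid Q_r^\ell,Z)+H(Y_r\mid A_r^\ell,Q_r^\ell,Z)$$
over $r$, and condition the last term further. In (9), the first equality holds because $A^\ell$ is a function of $(X,Q^\ell)$. The second follows from correctness and the chain rule, and the inequality is subadditivity.

Put $\Delta=D-R$. For constant $Z$ we have $a(Z)\le D$, so (9) gives
$$0\le\eta_\ell(X_\ell)\le\Delta.\tag{10}$$

**Lemma 10.** Let $\kappa\ge1$ be an integer and let $\delta>0$. Suppose that $Z$ determines all but at most $\kappa$ records, and that $\eta_j(Z)\le\delta$ for some $j$. Then for $0\le v\le u(Z)$,
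$$g(Z)\ge\Psi_{\kappa,\delta}(v):=\frac{v^2}{2\kappa\delta}+\frac v2.$$

*Proof.* We use induction on $\kappa$, and for fixed $\kappa$ on $\lceil v/\delta\rceil$. If $v\le\kappa\delta$, then $\Psi_{\kappa,\delta}(v)\le v\le g(Z)$ by (7). So assume $v>\kappa\delta$. Put $\delta'=(\kappa-1)\delta/(2\kappa)$, and note that
$$\Psi_{\kappa,\delta}(v)-\Psi_{\kappa,\delta}(v-\delta)=v/\kappa+\delta'.$$

*Case 1: $a(Z)\ge v/\kappa+\delta'$.* By (9), $u(Z^{+j})\ge v-\delta$. The inner induction applies to $Z^{+j}$, and (8) gives
$$g(Z)\ge a(Z)+\Psi_{\kappa,\delta}(v-\delta)\ge\Psi_{\kappa,\delta}(v).$$

*Case 2: $a(Z)<v/\kappa+\delta'$.* By subadditivity, some undetermined record $\ell$ has $H(X_\ell\mid Z)\ge v/\kappa$. Then (9) gives
$$a(Z)\ge v/\kappa\qquad\text{and}\qquad\eta_\ell(Z,X_\ell)<\delta'.$$
In particular $\delta'>0$, so $\kappa\ge2$.

The variable $Z^{+\ell}$ determines $X_\ell$. It therefore leaves at most $\kappa-1$ records undetermined and satisfies $\eta_\ell(Z^{+\ell})\le\delta'$. By (9),
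$$u(Z^{+\ell})\ge v':=v-\frac v\kappa-\delta'=\frac{\kappa-1}\kappa\Bigl(v-\frac\delta2\Bigr)>0.$$
The outer induction and (8) give $g(Z)\ge v/\kappa+\Psi_{\kappa-1,\delta'}(v')$. Writing $t=v/\delta>\kappa\ge2$, we obtain
$$\begin{aligned}
\frac{2\kappa}\delta\bigl(g(Z)-\Psi_{\kappa,\delta}(v)\bigr)&\ge2t+2(t-\tfrac12)^2+(\kappa-1)(t-\tfrac12)-t^2-\kappa t\\
&=t(t-1)+1-\frac\kappa2>0.
\end{aligned}$$
This completes the induction. ∎

**Proof of Theorem 3.** Apply Lemma 10 with $Z=X_1$, $j=1$, $\kappa=k-1$ and $v=(k-1)R$. By (10), any positive $\delta\ge\Delta$ is allowed. If $\Delta=0$, letting $\delta\to0$ contradicts (7). So $\Delta>0$, and taking $\delta=\Delta$ gives
$$S\ge\frac{(k-1)R^2}{2\Delta}+\frac{(k-1)R}2=\tfrac12\lambda_k(d)R.$$

For the second bound we may assume $D<kR/4$, since otherwise its right side is not positive. Fix an integer $b\ge1$ and put $c=R+b\Delta$.

Let $Z_0$ be constant. Given $Z_i$, choose $\ell$ maximising $H(X_\ell\mid Z_i)$, and form $Z_{i+1}$ by appending $b$ successive fresh retrievals of record $\ell$. For this $\ell$, put
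$$u_i=u(Z_i),\qquad h_i=H(X_\ell\mid Z_i),\qquad t_i=\eta_\ell(Z_i,X_\ell)\le\Delta.$$

The first of the $b$ retrievals reduces $u$ by $h_i+t_i$, and each later one reduces it by at most $t_i$. Thus
$$u_i-u_{i+1}\le h_i+bt_i\le c.$$
It follows that $h_i\ge u_i/k\ge R-ic/k$. Also $u_i=0$ for $i\ge k$, since each stage determines a new record until none is left.

For $i\ge1$, apply (8) $b$ times, then the monotonicity of $a$, then (9):
$$g(Z_{i-1})-g(Z_i)\ge b\,a(Z_i)\ge b(h_i+t_i)\ge(b-1)h_i+u_i-u_{i+1}.$$
Summing over $i\ge1$ gives
$$S\ge u_1+(b-1)\sum_{i\ge1}(R-ic/k)_+\ge kR-c+(b-1)\Bigl(\frac{kR^2}{2c}-\frac R2\Bigr).$$
The last step uses the fact that the trapezoidal rule overestimates the integral of a convex function.

As $b$ varies, $c$ takes the values $D,D+\Delta,D+2\Delta,\dots$. Choose $b$ so that $\sqrt{kRD}\le c\le\sqrt{kRD}+D$. Then $c<kR$. Since $b-1=(c-D)/\Delta$,
$$S\ge(kR-c)\Bigl(1+\Bigl(1-\frac Dc\Bigr)\frac R{2\Delta}\Bigr)\ge(kR-c)\Bigl(1-\frac Dc\Bigr)\Bigl(1+\frac R{2\Delta}\Bigr).$$
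Finally,
$$(kR-c)(1-D/c)=kR-(c-D)-kRD/c\ge kR-2\sqrt{kRD}.$$
Dividing by $R$ gives the second bound. ∎

## 6. What remains open

The exact nonlinear tradeoff is not determined here. The best universal constant in the first bound of Theorem 3 lies between $1/2$ and $0.96$, the upper value coming from [11]. For a fixed number of servers, we have not determined the linear tradeoff at every $d$: Theorem 2(b) omits the two ends of the range, and it omits $n\le4$. Finally, Theorem 2 uses generic matrices and long records. Explicit schemes with short records, like that of Theorem 4, would be desirable at the other points of the curve.
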